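\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{N-1}}
\newcommand{\Sh}{\mathbb S_+}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\norm}[1]{\lVert #1\rVert}
\title[The Li--Lin problem with two critical exponents]{Sharp Parameter Thresholds in the Li--Lin Problem with Two Critical Hardy--Sobolev Exponents}
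\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Li and Lin asked whether the equation
\[
-\Delta u=|x|^{-s_2}u^{2^*(s_2)-1}-\lambda|x|^{-s_1}u^{2^*(s_1)-1},\qquad 0\leq s_1<s_2<2,\quad\lambda>0,
\]
where $2^*(s)=2(N-s)/(N-2)$, has a positive solution in $H^1_0(\Omega)$ when $\Omega\subset\mathbb R^N$ is a bounded domain with negative mean curvature at $0\in\partial\Omega$. Existence was known for small $\lambda$ and nonexistence for large $\lambda$. For all $N\geq3$ and all $s_1,s_2$, we determine the parameters for which a solution exists on every such $C^2$ domain. They form an interval with endpoints $0$ and $\lambda_*$, where $\lambda_*$ is an explicit multiple of a Gagliardo--Nirenberg constant of the hemisphere. The endpoint $\lambda_*$ is included exactly when a certain eigenvalue is at least one, and both cases occur. On each given domain there is a number $\Lambda\geq\lambda_*$ such that, for $\lambda\ne\lambda_*$, a positive solution exists if and only if $\lambda\leq\Lambda$. There are two positive solutions for $\lambda_*<\lambda<\Lambda$, and we find the optimal bounds for $\Lambda$. In the half-space, a positive finite-energy solution exists if and only if $\lambda<\lambda_*$. The proofs rest on the uniqueness of the stable positive solution of an equation on the hemisphere, which turns a bound on the Morse index into a bound on the Dirichlet energy.
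\end{abstract}

\maketitle

\section{Introduction and main results}
This paper concerns positive solutions of
\begin{equation}\label{eq:problem}
\begin{cases}
-\Delta u=|x|^{-s_2}u^{q-1}-\lambda |x|^{-s_1}u^{p-1} &\text{in }\Omega,\\
u=0 &\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $N\geq3$, $\lambda>0$, and $\Omega\subset\R^N$ is a bounded connected open set of class $C^2$ whose boundary contains the origin. A solution of \eqref{eq:problem} always means a weak solution in $H^1_0(\Omega)$. With $2^*(s)=2(N-s)/(N-2)$, our standing assumption is that both exponents are critical:
\begin{equation}\label{eq:assumptions}
0\leq s_1<s_2<2,\qquad p=2^*(s_1),\qquad q=2^*(s_2).
\end{equation}
Thus $p>q>2$. Near the origin we write $\Omega$ as $\{x_N>h(x')\}$ with $h(0)=0$ and $\nabla h(0)=0$, and we normalize the mean curvature by $H(0)=\Delta h(0)/(2(N-1))$.

For $\lambda=0$, Ghoussoub and Robert \cite{GR1,GR2} showed that $H(0)<0$ implies the existence of a positive solution. Li and Lin \cite{LL} extended this to two critical terms when the higher power is a source. In \cite[Remark 1.2]{LL} they left open the case in which the higher power is an absorption, that is, \eqref{eq:problem}--\eqref{eq:assumptions}. They also asked about the variant with subcritical absorption, $q=2^*(s_2)<p<2^*(s_1)$.

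Much is now known about that variant. If $H(0)<0$ and $p<2^*(s_1)-2/(N-2)$, Cerami, Zhong and Zou \cite[Theorem 1.6]{CZZ} found solutions for almost every $\lambda$. He and Lv \cite[Theorem 1.1]{HL} obtained them for every $\lambda$ and showed that the bound on $p$ is sharp; see also \cite{TL2}. Tang and Lv \cite[Theorem 1.1]{TL} proved that, when both exponents are subcritical, \eqref{eq:problem} is solvable for all $\lambda$ precisely if $q>q_0(p)=2+\frac{2-s_2}{2-s_1}(p-2)$. Their energy estimate \cite[Theorem 1.3]{TL} reaches $q=2^*(s_2)$, but it requires $p<2^*(s_1)$ and $q>q_0(p)$. Under \eqref{eq:assumptions} both inequalities become equalities.

For the doubly critical problem itself, the earlier finite-energy results concern small or large parameters. If $H(0)<0$, a solution exists for small $\lambda$ by \cite[Theorem 1.5]{CZZ}. Tang and Tang \cite[Theorem 1.1]{TT} excluded solutions for large $\lambda$. Wang and Su \cite{WS} obtained nonexistence for large $\lambda$ and, in half-spaces and cones, existence for small $\lambda$; see the account in \cite{TL2}. The continuation theorems \cite[Theorem 1.4]{TT} and \cite{Yang} reach intermediate parameters, but they produce $L^1$ solutions, which may have infinite energy.

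We settle the intermediate range in $H^1_0(\Omega)$. The difficulty is that the absorption does not disappear under concentration at the origin. In the variable $t=-\log|x|$ the equation becomes a bistable equation on an asymptotically cylindrical domain. A sequence of solutions may stay near a positive equilibrium of the cross-section for longer and longer times, and then its Dirichlet energy diverges. We show that there is at most one stable positive equilibrium. For solutions of bounded Morse index, the Pohozaev identity then allows this loss of compactness at a single value of $\lambda$ only. That value is analyzed separately, by comparison with a singular solution.

To state the results, put
\[
a=\frac{N-2}{2},\qquad \gamma=\frac{p-q}{q-2}=\frac{s_2-s_1}{2-s_2},\qquad
C_{p,q}=\frac{p}{2\gamma}\left(\frac{2\gamma}{q(1+\gamma)}\right)^{1+\gamma}.
\]
By a cap we mean either $\Sn$ or one of the sets $\omega_\eps=\{\theta\in\Sn:\theta_N>-\eps\}$, $0\leq\eps<1$. The hemisphere $\omega_0$ is denoted by $\Sh$. For a cap $\omega$, let $Q(\phi)=\int_\omega(|\nabla\phi|^2+a^2\phi^2)$ and
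\begin{equation}\label{eq:GN}
\lambda(\omega)=C_{p,q}\sup_{0\ne\phi\in H^1_0(\omega)}
\frac{\left(\int_\omega|\phi|^q\right)^{1+\gamma}}{Q(\phi)^\gamma\int_\omega|\phi|^p}.
\end{equation}
The two relevant constants are
\[
\lambda_*=\lambda(\Sh),\qquad \bar\lambda=\lambda(\Sn)=C_{p,q}\,a^{-2\gamma}.
\]
They depend only on $N,s_1,s_2$, and $0<\lambda_*<\bar\lambda$; see Lemma \ref{lem:GN}.

\begin{theorem}\label{thm:main}
Suppose that $H(0)<0$. There is $\Lambda(\Omega)\in[\lambda_*,\bar\lambda)$ with the following properties.
\begin{enumerate}
\item[(i)] If $0<\lambda<\lambda_*$, then \eqref{eq:problem} has a positive solution.
\item[(ii)] If $\lambda_*<\lambda\leq\Lambda(\Omega)$, then \eqref{eq:problem} has a positive solution. If $\lambda_*<\lambda<\Lambda(\Omega)$, it has two positive solutions $u_2<u_1$.
\item[(iii)] If $\lambda>\Lambda(\Omega)$, then \eqref{eq:problem} has no positive solution.
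\end{enumerate}
Over all smooth bounded domains with $H(0)<0$, we have $\inf\Lambda(\Omega)=\lambda_*$ and $\sup\Lambda(\Omega)=\bar\lambda$.
\end{theorem}

\begin{theorem}\label{thm:half}
The equation in \eqref{eq:problem} has a positive solution in $D^{1,2}_0(\R^N_+)$ if and only if $\lambda<\lambda_*$.
\end{theorem}

\begin{remark}
The proof of \cite[Theorem 1.1]{TT} gives nonexistence for $\lambda>\frac2p(\frac q2)^{1+\gamma}\bar\lambda$, and the factor in front of $\bar\lambda$ exceeds one. For $N=3$, $s_1=0$ and $s_2=1$, that bound is $1$, whereas $\bar\lambda=3/4$. In this case $7/100\leq\lambda_*\leq1/12$, by the choice $\phi=\theta_3$ in \eqref{eq:GN} and by \eqref{eq:holder} below.
\end{remark}

The homogeneous solutions $|x|^{-a}\phi(x/|x|)$ in the half-space correspond to solutions of
\begin{equation}\label{eq:cross}
-\Delta_\theta\phi+a^2\phi=\phi^{q-1}-\lambda\phi^{p-1}\quad\text{in }\Sh,\qquad \phi=0\quad\text{on }\partial\Sh.
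\end{equation}
We call $\phi$ stable, or strictly stable, if the first Dirichlet eigenvalue of
\[
L_\phi=-\Delta_\theta+a^2-(q-1)\phi^{q-2}+\lambda(p-1)\phi^{p-2}
\]
is nonnegative, or positive, respectively. The next result underlies all our compactness arguments.

\begin{theorem}\label{thm:unique}
For every $\lambda>0$, problem \eqref{eq:cross} has at most one stable positive solution $\Phi_\lambda$. For $\lambda\leq\lambda_*$ this solution exists and is strictly stable.
\end{theorem}

Write $\Phi=\Phi_{\lambda_*}$, and define $\mu=\mu(N,s_1,s_2)>0$ by letting $\mu^2$ be the first eigenvalue of $L_\Phi$ at $\lambda=\lambda_*$. This number governs the parameter omitted from Theorem \ref{thm:main}.

\begin{theorem}\label{thm:endpoint}
The following assertions hold.
\begin{enumerate}
\item[(i)] If $\mu\geq1$ and $H(0)<0$, then $\Lambda(\Omega)>\lambda_*$, and \eqref{eq:problem} has a positive solution if and only if $\lambda\leq\Lambda(\Omega)$.
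\item[(ii)] If $\mu<1$, there are smooth bounded domains with $H(0)<0$ on which \eqref{eq:problem} has a positive solution if and only if $\lambda<\lambda_*$.
\item[(iii)] For fixed $s_1,s_2$, we have $\mu^2\to(2-s_1)(2-s_2)/2$ as $N\to\infty$. In particular, both cases occur.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:endpoint} give the following answer to the question of Li and Lin.

\begin{corollary}
Problem \eqref{eq:problem} has a positive solution on every bounded $C^2$ domain with $H(0)<0$ if and only if either $\lambda<\lambda_*$, or $\lambda=\lambda_*$ and $\mu\geq1$.
\end{corollary}

\begin{remark}
The condition $\mu\geq1$ compares two rates. At distance $r$ from the origin, the curvature perturbs the singular solution $|x|^{-a}\Phi$ by a relative amount of order $r$, whereas the rest of the domain contributes at order $r^\mu$. When $\mu<1$, we do not give a criterion for solvability at the single value $\lambda=\lambda_*$ on a prescribed domain.
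\end{remark}

\section{Preliminaries}
The letters $C$ and $c$ stand for positive constants. They are uniform for $\lambda$ in compact subsets of $(0,\infty)$. Functions with zero boundary values are extended by zero when needed.

\subsection{The equation on the cylinder}
Put $x=e^{-t}\theta$ and $v(t,\theta)=|x|^au(x)$. Let $\cD\subset\R\times\Sn$ be the image of $\Omega$, let $\cC_\omega=\R\times\omega$, and let $\cC=\R\times\Sh$. We write $\cU$ for any of these sets, and
\[
\cA=-\partial_t^2-\Delta_\theta+a^2,\qquad \norm v^2=\int(|\nabla v|^2+a^2v^2).
\]
The map $u\mapsto v$ is an isometry of $H^1_0(\Omega)$ onto $H^1_0(\cD)$, and of $D^{1,2}_0(\R^N_+)$ onto $H^1_0(\cC)$. By \eqref{eq:assumptions}, the equation becomes $\cA v=v^{q-1}-\lambda v^{p-1}$.

Fix a smooth $\chi$ with $\chi=1$ on $(-\infty,0]$, $\chi'<0$ on $(0,1)$ and $\chi=0$ on $[1,\infty)$. Set
\[
M=\lambda^{-1/(p-q)},\qquad f(s)=f_\lambda(s)=\chi(s-M)\big((s^+)^{q-1}-\lambda(s^+)^{p-1}\big),\qquad F(s)=\int_0^sf.
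\]
Then $f\in C^1_c(\R)$, and $F>0$ on $(0,M]$. Testing with $v^-$ and $(v-M)^+$ shows that the nonnegative $H^1_0$ solutions of the transformed equation are exactly the $H^1_0$ solutions of
\begin{equation}\label{eq:cyl}
\cA v=f(v)\quad\text{in }\cU,\qquad v=0\quad\text{on }\partial\cU,
\end{equation}
and that they satisfy $0\leq v\leq M$. We shall approximate \eqref{eq:cyl} by
\begin{equation}\label{eq:cut}
\cA v=\chi_T(t)f(v)\quad\text{in }\cU,\qquad v=0\quad\text{on }\partial\cU,\qquad \chi_T(t)=\chi(|t|-T),
\end{equation}
where $0<T\leq\infty$ and $\chi_\infty=1$. Our constants do not depend on $T$.

A \emph{bounded solution} is a solution $v\in C^1(\overline\cU)$ with $0\leq v\leq M$; it need not have finite energy. It is either zero or positive. Its \emph{index} is the largest dimension of a subspace of $C_c^\infty(\cU)$ on which the form $\norm\varphi^2-\int\chi_Tf'(v)\varphi^2$ is negative definite. It is \emph{stable} if the index is zero. The index does not increase under locally uniform limits.

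Fix $\eta\in(0,M)$ such that $|f'|\leq1/8$ on $[0,\eta]$. Every bounded solution of \eqref{eq:cut} satisfies
\begin{equation}\label{eq:norm}
\norm v^2\leq C\,\big|\{v>\eta,\ |t|<T+1\}\big|.
\end{equation}
Indeed, let $\xi_R(t)=\chi(|t|/R-1)$ and test with $\xi_R^2v$. Since $a^2\geq1/4$, we get
\[
\norm{\xi_Rv}^2\leq C/R+\tfrac12\norm{\xi_Rv}^2+C\,|\{v>\eta,\ |t|<T+1\}|,
\]
and we let $R\to\infty$. In particular, a positive bounded solution exceeds $\eta$ somewhere in $\{|t|<T+1\}$.

For large $t$, the boundary of $\cD$ is given by $\theta_N=e^th(e^{-t}\theta')$, and the right-hand side is $O(e^{-t})$ in $C^2$. Hence, for some $t_0>0$, there is a diffeomorphism of $\overline\cC\cap\{t\geq t_0-2\}$ onto $\overline\cD\cap\{t\geq t_0-2\}$ which preserves $t$, fixes the axis $\theta=e_N$, and is $O(e^{-t})$-close to the identity in $C^2$. We use it tacitly whenever functions on $\cD$ and on $\cC$ are compared. It changes $\cA$ by a second-order operator with continuous coefficients of size $O(e^{-t})$.

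By the $L^r$ theory \cite[Chapter 9]{GT}, bounded solutions are uniformly bounded in $W^{2,2N}$, and hence in $C^{1,1/2}$, on every slab of unit length. Those of finite energy therefore tend to zero in $C^1$ as $|t|\to\infty$. Let $v_n$ be bounded solutions in $\cD$ and $t_n\to\infty$, or let $v_n$ be bounded solutions in $\cC$ and $t_n\in\R$. A subsequence of $v_n(t_n+\cdot,\cdot)$ converges in $C^1_{\rm loc}(\overline\cC)$. We call any such limit a \emph{profile along $t_n$}. It is a bounded solution of
\begin{equation}\label{eq:profile}
\cA V=b(t)f(V)
\end{equation}
in $\cC$, where $b:\R\to[0,1]$ is Lipschitz.

For a function $w$, we write $m_w(t)=w(t,e_N)$. Suppose that $w\geq0$ and $|\cA w|\leq Kw$ in $\cD\cap\{|t-\tau|<2\}$, where $\tau\geq t_0$, and that $w$ vanishes on the corresponding part of $\partial\cD$. Then
\begin{equation}\label{eq:harnack}
C^{-1}m_w(\tau)\theta_N\leq w\leq Cm_w(\tau)\theta_N,\qquad \norm{w}_{W^{2,2N}}\leq Cm_w(\tau)\qquad\text{on }\{|t-\tau|\leq1\},
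\end{equation}
with $C$ independent of $w$ and $\tau$. This follows from the Harnack inequality, its version up to the boundary \cite{BCN1}, the Hopf lemma and the $L^r$ estimates. The same holds in $\cC$ for every $\tau\in\R$. We apply \eqref{eq:harnack} to bounded solutions, and to sums and nonnegative differences of them.

\subsection{Symmetry}
We adapt the method of moving planes in cylinders \cite{BCN1} to the hemisphere.

\begin{lemma}\label{lem:mp}
There is $\delta_0>0$ with the following property. Let $\Sigma\subset\R\times\Sn$ be open, and let $V,\widetilde V:\overline\Sigma\to[0,M]$ be Lipschitz solutions of \eqref{eq:profile} in $\Sigma$ with $V\leq\widetilde V$ on $\partial\Sigma$. If the set $Z=\{V>\widetilde V,\ V\geq\eta\}$ satisfies $|Z\cap\{j<t<j+1\}|\leq\delta_0$ for all $j\in\mathbb Z$, then $V\leq\widetilde V$.
\end{lemma}
\begin{proof}
Let $y=e^{-|t|/8}(V-\widetilde V)^+$. Test the difference of the equations with $e^{-|t|/8}y$, and use the H\"older and Sobolev inequalities on each unit slab. This gives
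\[
\norm y^2\leq\Big(\frac1{64}+\frac18\Big)\int y^2+C\int_Zy^2\leq\Big(\frac9{16}+C\delta_0^{2/N}\Big)\norm y^2.
\]
Thus $y=0$ if $\delta_0$ is small.
\end{proof}

We say that a function on $\cC$ is \emph{axially symmetric} if it depends only on $t$ and $\theta_N$.

\begin{lemma}\label{lem:symmetry}
\textup{(i)} Every bounded solution of \eqref{eq:profile} in $\cC$ is axially symmetric.

\textup{(ii)} Let $k$ be bounded and axially symmetric, and let $w>0$ solve $\cA w=kw$ in $\cC$ with $w=0$ on $\partial\cC$. Then $w$ is axially symmetric.

\textup{(iii)} Suppose in addition that $k=k(\theta)$ and that $-\Delta_\theta+a^2-k$ has first eigenpair $(\sigma^2,\psi)$ on $\Sh$, with $\sigma>0$ and $\psi>0$. Then $w=(\alpha e^{\sigma t}+\beta e^{-\sigma t})\psi$ for some $\alpha,\beta\geq0$.
\end{lemma}
\begin{proof}
(i) Fix a unit vector $e\perp e_N$ and write $(\theta\cdot e,\theta_N)=\varrho(\cos\alpha,\sin\alpha)$ with $0<\alpha<\pi$. For $0<\beta\leq\pi/2$, let $\Sigma_\beta=\cC\cap\{\alpha<\beta\}$, and let $V^\beta$ be the composition of $V$ with the reflection $\alpha\mapsto2\beta-\alpha$. Then $V\leq V^\beta$ on $\partial\Sigma_\beta$. By Lemma \ref{lem:mp}, $V\leq V^\beta$ in $\Sigma_\beta$ for small $\beta$. Let $\beta_0$ be the largest $\beta\leq\pi/2$ with this property.

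Suppose that $\beta_0<\pi/2$, and take $\beta_n\downarrow\beta_0$. For each $n$, the hypothesis of Lemma \ref{lem:mp} fails on some slab $\{j_n<t<j_n+1\}$. A profile $W$ of $V$ along $j_n$ then satisfies $W\leq W^{\beta_0}$ in $\Sigma_{\beta_0}$, and $W=W^{\beta_0}\geq\eta$ on a subset of measure at least $\delta_0$. The strong maximum principle gives $W>0$ in $\cC$ and $W\equiv W^{\beta_0}$ in $\Sigma_{\beta_0}$. This is impossible on $\{\alpha=0\}$, where $W=0<W^{\beta_0}$. Hence $\beta_0=\pi/2$. Replacing $e$ by $-e$, we see that $V$ is even in the direction $e$, and $e$ was arbitrary.

(ii) Let $O$ be an orthogonal map fixing $e_N$, and let $\ell=\inf(w\circ O)/w\in[0,1]$. The function $w\circ O-\ell w$ is a nonnegative solution which equals $(1-\ell)w$ on the axis. By \eqref{eq:harnack}, it is at least $c(1-\ell)w$ everywhere. Hence $\ell=1$. The same holds for $O^{-1}$, so $w\circ O=w$.

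(iii) Expand $w(t,\cdot)$ in eigenfunctions. The coefficient $y_j$ belonging to the eigenvalue $\sigma_j^2$ solves $y_j''=\sigma_j^2y_j$ on $\R$. We have $y_1>0$, and $|y_j|\leq Cy_1$ by \eqref{eq:harnack}. Since $\sigma_j>\sigma$ for $j\geq2$, these coefficients vanish.
\end{proof}

\subsection{The Pohozaev identity}
For a bounded solution $v$ of \eqref{eq:cut}, set
\begin{gather*}
P_v(t)=\int_{\Sn}\Big(\frac12v_t^2-\frac12|\nabla_\theta v|^2-\frac{a^2}2v^2+\chi_TF(v)\Big)(t,\theta)\,\mathrm d\theta,\\
\cB_v(\tau,\tau')=\frac12\int_{\partial\cU\cap\{\tau<t<\tau'\}}\nu_t|\nabla v|^2,
\end{gather*}
where $\nu_t$ is the $t$-component of the outer unit normal. The vector field
\begin{equation}\label{eq:field}
v_t\nabla v-\Big(\frac12|\nabla v|^2+\frac{a^2}2v^2-\chi_TF(v)\Big)\partial_t
\end{equation}
has divergence $\chi_T'F(v)$. Therefore, for $\tau<\tau'$, with $\tau\geq t_0$ if $\cU=\cD$,
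\begin{equation}\label{eq:poh}
P_v(\tau)=P_v(\tau')+\cB_v(\tau,\tau')-\int_{\{\tau<t<\tau'\}}\chi_T'F(v).
\end{equation}
On $\partial\cC_\omega$ we have $\nu_t=0$, so $P_v$ is constant for solutions of \eqref{eq:cyl} in $\cC_\omega$. On $\partial\cD$, with $\nu$ the outer normal of $\Omega$,
\begin{equation}\label{eq:normal}
\nu_t=-\frac{x\cdot\nu}{|x|}=-e^{-t}\Big(\frac12D^2h(0)[\theta',\theta']+o(1)\Big)\qquad(t\to\infty).
\end{equation}
The mean value of $\frac12D^2h(0)[\theta',\theta']$ over the equator is $H(0)$.

\section{Stable solutions on the hemisphere and in the cylinder}
For $\phi\in H^1_0(\omega)$, let $E(\phi)=E_\lambda(\phi)=\frac12Q(\phi)-\int_\omega F(\phi)$.

\begin{lemma}\label{lem:GN}
We have $0<\lambda_*<\lambda(\Sn)=C_{p,q}a^{-2\gamma}$, and $\lambda(\omega_\eps)\to\lambda_*$ as $\eps\to0$. Let $\omega$ be a cap. If $\lambda<\lambda(\omega)$, then $E$ has a negative minimum on $H^1_0(\omega)$. If $\lambda=\lambda(\omega)$, its minimum is zero and is attained at a positive function. If $\lambda>\lambda(\omega)$, then $E\geq c_\lambda Q$ on $H^1_0(\omega)$ for some $c_\lambda>0$.
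\end{lemma}
\begin{proof}
H\"older's inequality gives
\begin{equation}\label{eq:holder}
\frac{\left(\int|\phi|^q\right)^{1+\gamma}}{Q(\phi)^\gamma\int|\phi|^p}\leq\left(\frac{\int\phi^2}{Q(\phi)}\right)^\gamma .
\end{equation}
The right-hand side is at most $a^{-2\gamma}$, and both sides equal this number for constants on $\Sn$. On $\Sh$ it is at most $(N/2)^{-2\gamma}$, because $-\Delta_\theta+a^2$ has first eigenpair $(N^2/4,\theta_N)$ there.

By \eqref{eq:holder}, a maximizing sequence for \eqref{eq:GN} with $Q=1$ stays away from zero in $L^2$. The embedding $H^1(\Sn)\subset L^p(\Sn)$ is compact, since $p\leq2N/(N-2)$. Hence the supremum is attained. The same argument applies to maximizers on $\omega_\eps$ as $\eps\to0$. Their weak limits belong to $H^1_0(\Sh)$, and so $\lambda(\omega_\eps)\to\lambda_*$.

Optimizing over the multiples of a given function, we find
\[
\lambda(\omega)=\sup_{\phi\neq0}\frac{\frac1q\int|\phi|^q-\frac12Q(\phi)}{\frac1p\int|\phi|^p}.
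\]
If $Q$ is replaced by $(1-2c_\lambda)Q$, this number is multiplied by $(1-2c_\lambda)^{-\gamma}$. Replacing $\phi$ by $\min\{|\phi|,M\}$ does not increase $Q$, and it decreases neither $\int F(\phi)$ nor $\int(|\phi|^q/q-\lambda|\phi|^p/p)$. These two integrals agree for $0\leq\phi\leq M$. As $E$ is coercive and weakly lower semicontinuous, the remaining assertions follow.
\end{proof}

To prove Theorem \ref{thm:unique}, we deform the nonlinearity into a logistic one and show that no stable solution is lost on the way. The sign computation in Step 2 is modelled on the analysis of turning points in Euclidean balls by Korman, Li and Ouyang \cite{KLO} and by Ouyang and Shi \cite{OS}.

\begin{proof}[Proof of Theorem \ref{thm:unique}]
For $0\leq\tau\leq1$, consider
\begin{equation}\label{eq:homotopy}
-\Delta_\theta\phi=g_\tau(\phi):=(1-\tau)\phi^{q-1}+\tau M^{q-2}\phi-\lambda\phi^{p-1}-a^2\phi,\qquad 0<\phi\in H^1_0(\Sh).
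\end{equation}
At $\tau=0$ this is \eqref{eq:cross}. Solutions are $C^2$ up to the boundary and satisfy $\phi<M$, because $g_\tau<0$ on $[M,\infty)$. On $(0,M)$ we have $\partial_\tau g_\tau>0$. Moreover, $g_\tau''$ has at most one positive zero, and there it changes from positive to negative. We write $g=g_\tau$.

\emph{Step 1. A stable solution is a decreasing function of the distance $r$ from $e_N$.} The derivative of $\phi$ along a rotation fixing $e_N$ lies in the kernel of $-\Delta_\theta-g'(\phi)$ and has mean zero. By stability, a nonzero element of this kernel has one sign. Hence $\phi=\phi(r)$, and
\[
\phi''+(N-2)\cot r\,\phi'+g(\phi)=0\qquad(0<r<\pi/2).
\]
Let $r_1\in[0,\pi/2)$ be a critical point. Then $\phi''(r_1)\ne0$, since $\phi$ is not constant. The function $\frac12\phi'^2+\int_0^\phi g$ is strictly decreasing, so $\phi$ cannot return to the value $\phi(r_1)$ at a larger $r$. As $\phi(\pi/2)=0$, this forces $\phi''(r_1)<0$. Thus $r=0$ is the only critical point, and $z=-\phi'>0$ on $(0,\pi/2)$.

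\emph{Step 2. If $\phi$ is stable but not strictly stable, with first eigenfunction $\psi>0$, then}
\begin{equation}\label{eq:cubic}
I:=\int_{\Sh}g''(\phi)\psi^3<0.
\end{equation}
The function $\psi$ depends only on $r$, and $g''(\phi)\psi$ is bounded by the Hopf lemma. Test the equation for $\phi$ with $g'(\phi)\psi$, test $-\Delta_\theta\psi=g'(\phi)\psi$ with $g(\phi)$, and subtract. We obtain
\begin{equation}\label{eq:orth}
\int_{\Sh}g''(\phi)z^2\psi=0.
\end{equation}
Hence there is $r_0\in(0,\pi/2)$ such that $g''(\phi)<0$ for $r<r_0$ and $g''(\phi)>0$ for $r>r_0$. Differentiating the equation for $\phi$ gives
\[
\big(\sin^{N-2}r\,(z'\psi-z\psi')\big)'=(N-2)\sin^{N-4}r\,z\psi>0.
\]
The expression in parentheses on the left vanishes at $r=0$, so $z/\psi$ is strictly increasing. With $k=\psi(r_0)/z(r_0)$, the function $\psi^2-k^2z^2$ therefore has the sign opposite to that of $g''(\phi)$. By \eqref{eq:orth}, $I=\int g''(\phi)(\psi^2-k^2z^2)\psi<0$.

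\emph{Step 3. Continuation.} The map $(\tau,\phi)\mapsto-\Delta_\theta\phi-g_\tau(\phi)\in L^{2N}$ is smooth for $\tau\in\R$ and $\phi$ in the open subset of $W^{2,2N}\cap H^1_0$ where $\inf\phi/\theta_N>0$. Let $(\tau_0,\phi)$ be as in Step 2. Since $\int\partial_\tau g(\phi)\psi>0$, the implicit function theorem, in the form of \cite[Theorem 3.2]{CR}, shows that all nearby solutions lie on a smooth curve $(\tau(s),\phi+s\psi+O(s^2))$ with $\tau(0)=\tau_0$ and $\tau'(0)=0$. Let $\nu_1(s)$ be the first eigenvalue of the linearization along this curve. Differentiation gives
\[
\tau''(0)\int\partial_\tau g(\phi)\psi=-I>0,\qquad \nu_1'(0)\int\psi^2=-I>0.
\]
Thus there are no nearby solutions with $\tau<\tau_0$, and a branch of strictly stable solutions leaves $(\tau_0,\phi)$ towards $\tau>\tau_0$.

Consequently, every stable solution at $\tau=0$, strictly stable or not, is the initial point of a continuous branch $\phi_\tau$ which is strictly stable for small $\tau>0$. Suppose that the branch is defined and strictly stable for $0<\tau<\tau_1\leq1$. The maximum principle gives $\partial_\tau\phi_\tau>0$. Hence $\phi_\tau$ converges in $W^{2,2N}$ to a stable positive solution as $\tau\uparrow\tau_1$. The limit is approached by solutions with $\tau<\tau_1$, so it is strictly stable. The branch therefore extends to all of $[0,1]$.

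At $\tau=1$, the function $g_1(s)/s$ is strictly decreasing, so \eqref{eq:homotopy} has at most one solution \cite{BO}. Any two branches thus agree at $\tau=1$. By the implicit function theorem they agree on $(0,1]$, and by continuity they agree at $\tau=0$. This proves uniqueness.

For $\lambda\leq\lambda_*$, Lemma \ref{lem:GN} provides a positive minimizer $\phi$ of $E$, which is a stable solution. If it were not strictly stable, \eqref{eq:cubic} would give $E(\phi+s\psi)=E(\phi)-Is^3/6+o(s^3)<E(\phi)$ for small $s<0$.
\end{proof}

By the implicit function theorem, $\Phi_\lambda$ exists for all $\lambda$ near $\lambda_*$ and depends continuously on $\lambda$ in $C^2(\overline{\Sh})$. By Lemma \ref{lem:GN}, whenever $\Phi_\lambda$ exists,
\begin{equation}\label{eq:sign}
\operatorname{sgn}E_\lambda(\Phi_\lambda)=\operatorname{sgn}(\lambda-\lambda_*).
\end{equation}

We now turn to the straight cylinder. Monotone fronts between two stable states of equal energy, as in part (i) below, were studied in Euclidean cylinders by De Regibus and Ruiz \cite{DR}. The cutoff argument in part (ii) is of the type used in \cite{BCN2}.

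\begin{lemma}\label{lem:entire}
Let $V$ be a bounded solution of \eqref{eq:cyl} in $\cC_\omega$.
\begin{enumerate}
\item[(i)] If $\lambda\geq\lambda(\omega)$, $V>0$, and $V\to0$ as $t\to-\infty$, then $V_t>0$. In particular, $V\notin H^1_0(\cC_\omega)$. If also $\omega=\Sh$ and $\lambda=\lambda_*$, then $V\to\Phi$ as $t\to+\infty$.
\item[(ii)] If $\omega=\Sh$ and $V$ is stable, then $V$ is monotone in $t$, and each of its two limits is $0$ or $\Phi_\lambda$. If also $\lambda\ne\lambda_*$, then either $V=0$ and $P_V=0$, or $V=\Phi_\lambda$ and $P_V\neq0$.
\item[(iii)] If $\omega=\Sh$ and $\lambda=\lambda_*$, then $V\leq\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $V^\tau(t,\theta)=V(2\tau-t,\theta)$. By Lemma \ref{lem:mp}, $V\leq V^\tau$ in $\{t<\tau\}$ for all sufficiently negative $\tau$. Suppose that this holds for every $\tau\leq\tau_0$, with $\tau_0<\infty$ maximal. If $V<V^{\tau_0}$ in $\{t<\tau_0\}$, the bounded set $\{t<\tau,\ V>V^\tau,\ V\geq\eta\}$ has small measure for $\tau$ near $\tau_0$, and Lemma \ref{lem:mp} contradicts maximality. Hence $V\equiv V^{\tau_0}$.

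The function $V_t$ solves the linearized equation. It is nonnegative and nonzero in $\{t<\tau_0\}$, and it vanishes at $t=\tau_0$. By the Hopf lemma, $V_{tt}(\tau_0,\cdot)<0$ in $\omega$. On the other hand, $P_V=0$, so $E(V(\tau_0,\cdot))=0$. By Lemma \ref{lem:GN}, $V(\tau_0,\cdot)$ minimizes $E$, and its Euler--Lagrange equation gives $V_{tt}(\tau_0,\cdot)=0$. This contradiction shows that $V_t\geq0$ everywhere, and hence $V_t>0$. The limit at $+\infty$ is a positive solution on $\omega$ with $E=-P_V=0$. It is therefore a minimizer of $E$, and the last assertion follows from Theorem \ref{thm:unique}.

(ii) Let $\mathfrak q(\varphi)=\norm\varphi^2-\int f'(V)\varphi^2\geq0$. Testing the linearized equation for $V_t$ with $\xi_R^2V_t^+$ gives
\[
\mathfrak q(\xi_RV_t^+)=\int\xi_R'^2(V_t^+)^2\to0\qquad(R\to\infty).
\]
By the Cauchy--Schwarz inequality for $\mathfrak q$, the function $V_t^+$ itself solves the linearized equation. It is thus positive or zero, and $V$ is monotone. The two limits are stable nonnegative solutions of \eqref{eq:cross}, both with energy $-P_V$. The rest follows from Theorem \ref{thm:unique} and \eqref{eq:sign}.

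(iii) Let $K>\sup|f'|$ and $\phi_0=M$, and define $\phi_{j+1}\in H^1_0(\Sh)$ by
\[
(-\Delta_\theta+a^2+K)\phi_{j+1}=f(\phi_j)+K\phi_j.
\]
By induction and the maximum principle, each $\phi_j$ lies above $V$, and above every subsolution of \eqref{eq:cross} with values in $[0,M]$. The sequence decreases to a solution $\phi$ with $\Phi\leq\phi<M$. If $\phi$ were unstable, with first eigenfunction $\psi>0$, then $\phi+s\psi$ would be such a subsolution for small $s>0$, which is impossible. Hence $\phi=\Phi$ by Theorem \ref{thm:unique}.
\end{proof}

\section{Existence below the half-space threshold}
We first use the curvature condition to prevent solutions from disappearing into the origin. The next lemma is stated for pairs of solutions, as this form is needed in Section \ref{sec:endpoint}.

\begin{lemma}\label{lem:flux}
Suppose that $H(0)<0$, and let $A\geq t_0$. There are $t_1\geq A+2$ and $c>0$ with the following property. If $0\leq v<S\leq M$ solve the same equation \eqref{eq:cut} in $\cD\cap\{t>A\}$ and vanish on $\partial\cD\cap\{t>A\}$, then
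\[
\cB_S(\tau,\tau+1)-\cB_v(\tau,\tau+1)\geq ce^{-\tau}m_S(\tau)\,m_{S-v}(\tau)\qquad(\tau\geq t_1).
\]
\end{lemma}
\begin{proof}
Take any such pairs $(v_n,S_n)$ and any $\tau_n\to\infty$. Pass to a subsequence along which $v_n$ and $S_n$ have profiles $V$ and $W$. By \eqref{eq:harnack}, we may also assume that the translates of $(S_n\pm v_n)/m_{S_n\pm v_n}(\tau_n)$ converge in $C^1_{\rm loc}(\overline\cC)$ to positive solutions $w_\pm$ of
\[
\cA w_\pm=b(t)\,\frac{f(W)\pm f(V)}{W\pm V}\,w_\pm,
\]
where the quotients are extended by continuity. By Lemma \ref{lem:symmetry}, $V$ and $W$ are axially symmetric, and then so are $w_\pm$. On the boundary, $|\nabla S_n|^2-|\nabla v_n|^2=\partial_\nu(S_n+v_n)\,\partial_\nu(S_n-v_n)$. Thus \eqref{eq:normal} and the Hopf lemma give
\[
\frac{\cB_{S_n}(\tau_n,\tau_n+1)-\cB_{v_n}(\tau_n,\tau_n+1)}{e^{-\tau_n}m_{S_n+v_n}(\tau_n)\,m_{S_n-v_n}(\tau_n)}\to-\frac{H(0)}2\int_{(0,1)\times\partial\Sh}\partial_\nu w_+\,\partial_\nu w_->0.
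\]
Since the sequences were arbitrary, the lemma follows.
\end{proof}

The use of the Pohozaev identity to exclude concentration when $H(0)<0$ goes back to \cite{GR1,GR2}. The barrier in the next proof appears in \cite[Section 5]{HL}.

\begin{lemma}\label{lem:nonvanishing}
Suppose that $H(0)<0$. Let $v_n\in H^1_0(\cD)$ be positive solutions of \eqref{eq:cut}, with parameters $\lambda_n\to\lambda>0$ and $T_n\in(0,\infty]$. Then $P_{v_n}\geq0$ on $[t_1,\infty)$ for some $t_1$ independent of $n$, and no subsequence of $(v_n)$ tends to zero locally uniformly in $\overline\cD$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:flux} to the pair $(0,v_n)$. Since $P_{v_n}(\infty)=0$ and $\chi_{T_n}'F(v_n)\leq0$ for $t>0$, we obtain from \eqref{eq:poh} and \eqref{eq:harnack}
\begin{equation}\label{eq:Plower}
P_{v_n}(\tau)\geq c\int_\tau^\infty e^{-t}m_{v_n}(t)^2\dt\qquad(\tau\geq t_1).
\end{equation}
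Suppose that $v_n\to0$ locally uniformly. By \eqref{eq:norm}, there is a first time $A_n$ at which $\max v_n(A_n,\cdot)=\eta$, and $A_n\to\infty$. By \eqref{eq:harnack} and \eqref{eq:Plower}, $P_{v_n}(t_1)\geq ce^{-A_n}$.

The function $e^t\theta_N=x_N/|x|^2$ is bounded below in $\cD$. Hence, for large $K$, the function $\Psi=e^t\theta_N+K$ satisfies
\[
\Psi\geq1,\qquad\cA\Psi=\Big(\frac{N^2}4-1\Big)e^t\theta_N+a^2K\geq\frac18\Psi\qquad\text{in }\cD.
\]
For large $K$, the uniform gradient bound also gives $v_n\leq Ce^{-A_n}\Psi$ on $\{t=A_n\}$. In the bounded set $\cD\cap\{t<A_n\}$ we have $\cA v_n\leq v_n/8$, so $v_n\leq Ce^{-A_n}\Psi$ there by the maximum principle. By \eqref{eq:harnack}, $P_{v_n}(t_1)\leq Ce^{-2A_n}$. This contradicts the lower bound.
\end{proof}

We now obtain the energy bound from the Morse index, in the spirit of Bahri and Lions \cite{BL}.

\begin{lemma}\label{lem:below}
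Let $0<\lambda<\lambda_*$. Suppose that $\cU=\cC$, or that $\cU=\cD$ and $H(0)<0$. Then \eqref{eq:cyl} has a positive solution in $H^1_0(\cU)$ of index at most one.
\end{lemma}
\begin{proof}
\emph{Step 1. Approximate solutions.} The functional $J_n(v)=\frac12\norm v^2-\int\chi_nF(v)$ is of class $C^2$ on $H^1_0(\cU)$. Since $F$ is bounded and $\chi_n$ has compact support, $J_n$ is coercive, and its gradient and Hessian are compact perturbations of the identity. In particular, it satisfies the Palais--Smale condition. Also $J_n(v)\geq\frac12\norm v^2-C\norm v^q$.

By Lemma \ref{lem:GN}, there is $\phi\in C_c^\infty(\Sh)$ with $E(\phi)<0$. For large $R$, the function $\varphi=\chi(|t-2R|-R)\phi(\theta)$ is supported in $\cU$, and $J_n(\varphi)=2RE(\phi)+O(1)<0$ for $n\geq3R+1$. Thus $J_n$ has the mountain-pass geometry. A $C^2$ functional on a Hilbert space with this geometry, the Palais--Smale condition and Fredholm Hessians has a critical point of index at most one at the mountain-pass level \cite{LS,Sol}. We obtain positive solutions $v_n$ of \eqref{eq:cut} with $T=n$, of index at most one, such that
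\begin{equation}\label{eq:positive}
0<J_n(v_n)=\int\chi_n\Big(\frac12f(v_n)v_n-F(v_n)\Big).
\end{equation}

\emph{Step 2. The sequence $(v_n)$ has a bounded subsequence.} Let $I_n=[t_0,n]$ if $\cU=\cD$, and $I_n=[-n,n]$ if $\cU=\cC$. We call a sequence $t_n\in I_n$ interior if its distance from the endpoints of $I_n$ tends to infinity. Profiles along interior sequences solve \eqref{eq:cyl} in $\cC$. We may assume that $P_{v_n}(n)\to\ell$. By \eqref{eq:poh} and \eqref{eq:normal}, each such profile $V$ has $P_V=\ell$.

If there is an unstable profile along some interior sequence $\tau_n$, pass to the corresponding subsequence. Otherwise put $\tau_n=n$. Every profile along an interior sequence with $|t_n-\tau_n|\to\infty$ is now stable. Indeed, two unstable profiles at diverging distance would give $v_n$ two negative directions with disjoint supports. By Lemma \ref{lem:entire}(ii), all these profiles are equal to one function $V_0$, where $V_0=0$ if $\ell=0$ and $V_0=\Phi_\lambda$ if $\ell\ne0$.

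It follows that, for each $\eps>0$, the number of intervals $[j,j+1]\subset I_n$, $j\in\mathbb Z$, on which $\sup|v_n-V_0|>\eps$ is bounded independently of $n$. Otherwise we could choose such intervals at diverging distance from $\tau_n$ and from the endpoints. If $V_0=\Phi_\lambda$, all but a bounded number of these unit slabs contribute at most $E(\Phi_\lambda)/2<0$ to the integral in \eqref{eq:positive}. The remaining part of the integral is bounded. Thus $J_n(v_n)\to-\infty$, a contradiction. Therefore $V_0=0$ and $\ell=0$. Taking $\eps=\eta$ and using \eqref{eq:norm}, we obtain $\norm{v_n}\leq C$.

\emph{Step 3. A nonzero limit.} If $\cU=\cD$, a subsequence converges locally to a solution of \eqref{eq:cyl}, which is nonzero by Lemma \ref{lem:nonvanishing}. If $\cU=\cC$, then \eqref{eq:poh} gives
\[
\int_{\{t<-n\}}|\chi_n'|F(v_n)=\int_{\{t>n\}}|\chi_n'|F(v_n)=P_{v_n}(n)\to0.
\]
Hence the profiles along $\pm n$ vanish on a slab, and so they vanish identically. By \eqref{eq:norm}, there are $t_n$ with $|t_n|<n+1$ and $\max v_n(t_n,\cdot)>\eta$. This sequence must be interior, and a profile along it is a nonzero solution of \eqref{eq:cyl}. In both cases the limit has finite energy and index at most one.
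\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Existence for $\lambda<\lambda_*$ follows from Lemma \ref{lem:below}. Nonexistence for $\lambda\geq\lambda_*$ follows from Lemma \ref{lem:entire}(i).
\end{proof}

\section{The extremal parameter and multiplicity}
Above the half-space threshold, the functional
\[
J(v)=\frac12\norm v^2-\int F(v)=\int_\R\Big(\frac12\int_{\Sn}v_t^2\,\mathrm d\theta+E(v(t,\cdot))\Big)\dt
\]
is coercive. A subsolution therefore produces a solution of finite energy.

\begin{lemma}\label{lem:sub}
Suppose that $\cU=\cD$ and $\lambda>\lambda_*$, or that $\cU=\cC_\omega$ and $\lambda>\lambda(\omega)$. Then $J$ is coercive and weakly lower semicontinuous on $H^1_0(\cU)$. Let $v_0\in H^1_0(\cU)$ be a nonzero weak subsolution of \eqref{eq:cyl} with $0\leq v_0\leq M$. Then there is a positive solution $v_1\geq v_0$ in $H^1_0(\cU)$. If $v_0$ is not a solution, then $v_1$ can be chosen stable, and there is a second positive solution $v_2<v_1$ in $H^1_0(\cU)$.
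\end{lemma}
\begin{proof}
By Lemma \ref{lem:GN}, for large $|t|$ the cross-sections of $\cU$ lie in a fixed cap on which $E\geq c_\lambda Q$. Since $F$ is bounded, $J$ is coercive. The part of $J$ integrated over $\{|t|<R\}$ is weakly lower semicontinuous and is nondecreasing in $R$ for large $R$. Hence $J$ is weakly lower semicontinuous.

Let $v_1$ minimize $J$ on $\{v\geq v_0\}$. For $v\in H^1_0(\cU)$, put $z=(v_0-v)^+$. Up to a constant, the functional associated with the nonlinearity $f(\max\{v,v_0\})$ equals
\[
J(v+z)+\tfrac12\norm z^2-J'(v_0)z.
\]
Since $v+z\geq v_0$ and $J'(v_0)z\leq0$, it is minimized at $v_1$. Thus $v_1$ solves \eqref{eq:cyl}.

Suppose that $v_0$ is not a solution. Then $v_1>v_0$ almost everywhere, by the strong maximum principle. We show that $v_1$ is a local minimizer of $J$, by an argument of the type used in \cite{AT}. Since $f'(s)\leq(q-1)v_0^{q-2}$ for $s\leq v_0$, we have
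\begin{align*}
J(v)-J(v+z)=J(v_0-z)-J(v_0)&\geq\frac12\norm z^2-\frac{q-1}2\int v_0^{q-2}z^2\\
&\geq\Big(\frac12-C\norm{v_0}_{L^q(\{v<v_0\})}^{q-2}\Big)\norm z^2.
\end{align*}
The $L^q$ norm on the right tends to zero as $v\to v_1$ in $H^1_0(\cU)$. Hence $J(v)\geq J(v+z)\geq J(v_1)$ for $v$ near $v_1$. In particular, $v_1$ is stable.

The functional associated with the nonlinearity $f(\min\{v,v_1\})$ is
\[
\widetilde J(v)=J(\min\{v,v_1\})+\tfrac12\norm{(v-v_1)^+}^2.
\]
It has local minima at $0$ and at $v_1$. Its nonlinearity is dominated by $Cv_1\in L^2$, so $\widetilde J$ is coercive and satisfies the Palais--Smale condition. A $C^1$ functional with the Palais--Smale condition and two local minima has a third critical point \cite{PS}. Call it $v_2$. Testing with $v_2^-$ and $(v_2-v_1)^+$ gives $0\leq v_2\leq v_1$. Thus $v_2$ solves \eqref{eq:cyl}, and both inequalities are strict by the strong maximum principle.
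\end{proof}

\begin{lemma}\label{lem:enlarge}
Let $\cD'\subsetneq\cU$ be the image of a bounded $C^2$ domain with the origin on its boundary. Suppose that \eqref{eq:cyl} has a positive solution $v\in H^1_0(\cD')$ at the parameter $\lambda_0$. Then, for some $\lambda>\lambda_0$, problem \eqref{eq:cyl} has a nonzero weak subsolution in $H^1_0(\cU)$ with values in $[0,M]$.
\end{lemma}
\begin{proof}
Choose $K>\sup|f_\lambda'|$ for all $\lambda$ near $\lambda_0$. The map $\cT_\lambda w=(\cA+K)^{-1}(f_\lambda(w)+Kw)$ preserves order on $H^1_0(\cU)$. The zero extension of $v$ is a continuous subsolution in $\cU$. It vanishes somewhere in $\cU$, so it is not a solution. Hence $\cT_{\lambda_0}v>v$ in $\cU$.

Let $\lambda=\lambda_0+\sigma$ and $v_\sigma=(1+\sigma)v$, with $\sigma>0$ small. Since $\max v<\lambda_0^{-1/(p-q)}$, we have $v_\sigma\leq M$. There is $\eta'>0$, independent of $\sigma$, such that
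\[
f_\lambda((1+\sigma)s)-(1+\sigma)f_{\lambda_0}(s)\geq\sigma\big((q-2)s^{q-1}-Cs^{p-1}\big)\geq0\qquad(0\leq s\leq\eta').
\]
Thus $(\cA+K)(\cT_\lambda v_\sigma-v_\sigma)\geq0$ outside the compact set $Z=\{v\geq\eta'\}\subset\cU$. On $Z$ we have $\cT_\lambda v_\sigma>v_\sigma$ for small $\sigma$, by uniform convergence. The maximum principle gives $v_\sigma\leq\cT_\lambda v_\sigma\leq M$ in $\cU$. It follows that $\cT_\lambda v_\sigma$ is a subsolution.
\end{proof}

We shall use the following family of domains twice. Fix a smooth convex domain $\Omega_0\subset\{x\in\R^N_+:|x|<1\}$ which coincides with $\R^N_+$ near the origin, and set
\begin{equation}\label{eq:family}
\Omega_\eps=\{x-\eps|x'|^2e_N:x\in\Omega_0\},\qquad0<\eps<1.
\end{equation}
This domain is smooth, it has $H(0)=-\eps$, and its image in the cylinder lies in $\cC_{\omega_\eps}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
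Let $\Lambda=\Lambda(\Omega)$ be the supremum of the parameters for which \eqref{eq:problem} has a positive solution. Then (iii) holds. Lemma \ref{lem:below} gives (i) and $\Lambda\geq\lambda_*$. Moreover,
\begin{equation}\label{eq:cone}
\text{if }\cD\subset\cC_\omega,\text{ then \eqref{eq:problem} has no positive solution for }\lambda\geq\lambda(\omega).
\end{equation}
Otherwise Lemmas \ref{lem:enlarge} and \ref{lem:sub} would give a positive solution in $H^1_0(\cC_\omega)$ at a parameter larger than $\lambda(\omega)$, contrary to Lemma \ref{lem:entire}(i). In particular, $\Lambda\leq\bar\lambda$.

Let $\lambda_*<\lambda<\Lambda$. A positive solution at a larger parameter is a subsolution at $\lambda$, and it is not a solution. Lemma \ref{lem:sub} gives two ordered positive solutions, the larger of which is stable.

Suppose that $\Lambda>\lambda_*$, and take stable positive solutions $v_n\in H^1_0(\cD)$ at parameters $\lambda_n\uparrow\Lambda$. By \eqref{eq:poh} and \eqref{eq:normal}, $|P_{v_n}(t)|\leq Ce^{-t}$. Every profile $V$ of $(v_n)$ is therefore stable and has $P_V=0$. By Lemma \ref{lem:entire}(ii), $V=0$. Hence there is $R$ such that $v_n\leq\eta$ for $t\geq R$ and all large $n$, and \eqref{eq:norm} gives $\norm{v_n}\leq C$. By Lemma \ref{lem:nonvanishing}, a local limit of $(v_n)$ is a positive solution in $H^1_0(\cD)$ at $\Lambda$. This proves (ii). Together with \eqref{eq:cone}, it also shows that $\Lambda<\bar\lambda$.

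By \eqref{eq:cone} and Lemma \ref{lem:GN}, $\Lambda(\Omega_\eps)\leq\lambda(\omega_\eps)\to\lambda_*$ as $\eps\to0$. For the supremum, let $\lambda_*<\lambda<\bar\lambda$ and $\Omega=\{x:|x|<R,\ |x+e_N|>1\}$ with $R>2$. Then $H(0)<0$, and $\cD$ contains $(-\log R,-\log2)\times\Sn$. Take $\phi\in H^1(\Sn)$ with $E(\phi)<0$ and cut it off in $t$ near the ends of this interval. For large $R$ we obtain $\inf J<0$. The infimum is attained by Lemma \ref{lem:sub}, and a minimizer is a positive solution. Thus $\Lambda(\Omega)\geq\lambda$.
\end{proof}

\section{The threshold parameter}\label{sec:endpoint}
In this section $L=L_\Phi$ is the linearized operator at $\lambda=\lambda_*$, and $\psi>0$ is its first eigenfunction. Thus $L\psi=\mu^2\psi$.

\subsection{Comparison with a singular solution}
Once a solution comes close to $\Phi$, we can compare it with a solution which stays close to $\Phi$ at all later times.

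\begin{lemma}\label{lem:singular}
Let $\kappa=\frac12\min\{\mu,1\}$. There are $\delta>0$ and $A_0\geq t_0$ with the following property. Let $|\lambda-\lambda_*|\leq\delta$ and $A\geq A_0$, and let $v\in H^1_0(\cD)$ solve \eqref{eq:cyl} with $|v(A,\cdot)-\Phi|\leq\delta$. Then $\cA S=f(S)$ has a solution in $\cD\cap\{t>A\}$ which equals $v$ on the boundary of this set and satisfies
\begin{equation}\label{eq:S}
v<S\leq M,\qquad|S-\Phi_\lambda|\leq Ce^{-\kappa(t-A)}.
\end{equation}
If $R\geq2$ and $|v-\Phi|\leq\delta$ for $A\leq t\leq A+R$, then $w=S-v$ satisfies
\begin{equation}\label{eq:growth}
w\leq Cm_w(A+R)\,e^{\kappa(t-A-R)}\qquad(A\leq t\leq A+R).
\end{equation}
Here $C$ is independent of $v$, $A$ and $R$. All constants can be chosen uniformly for the domains \eqref{eq:family}.
\end{lemma}
\begin{proof}
Let $\zeta$ solve $(L-\kappa^2)\zeta=1$ in $\Sh$ with $\zeta=1$ on $\partial\Sh$. Since $\kappa<\mu$, the function $\zeta$ is positive and $C^2$ on $\overline{\Sh}$. We can therefore choose $\delta_1,\delta$ small and $A_0$ large such that, for $|\lambda-\lambda_*|\leq\delta$, we have $\Phi+\delta_1<M$ and
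\begin{equation}\label{eq:strict}
(\cA-f_\lambda'(s))(e^{\pm\kappa t}\zeta)\geq\tfrac12e^{\pm\kappa t}\qquad\text{if }t\geq A_0\text{ and }|s-\Phi(\theta)|\leq\delta_1.
\end{equation}
Consequently, solutions which stay within $\delta_1$ of $\Phi$ obey the comparison principle on every open subset of $\cD\cap\{t>A_0\}$. On unbounded sets this follows by adding a small multiple of $e^{\kappa t}\zeta$.

Fix $\delta_2>0$ with $\delta_2\max\zeta\leq\delta_1/2$, and put $S^\pm=\Phi_\lambda\pm\delta_2e^{-\kappa(t-A)}\zeta$. Decrease $\delta$ so that $\delta+\norm{\Phi_\lambda-\Phi}_\infty\leq\delta_2\min\zeta$. By \eqref{eq:strict}, after increasing $A_0$,
\[
\pm\big(\cA S^\pm-f(S^\pm)\big)\geq\tfrac12\delta_2e^{-\kappa(t-A)}-Ce^{-t}\geq0\qquad(t\geq A).
\]
Also $S^-\leq v\leq S^+$ on the boundary of $\cD\cap\{t>A\}$. The method of sub- and supersolutions gives a solution $S$ between $S^-$ and $S^+$, continuous up to the boundary and equal to $v$ there.

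After decreasing $\delta$ and increasing $A_0$ once more, we have $v\leq\Phi+\delta_1$ for $t\geq A_0$. Otherwise some profile at $\lambda_*$ would contradict Lemma \ref{lem:entire}(iii). On the set $\{v>S\}$, both functions are then within $\delta_1$ of $\Phi$, so this set is empty. Since $v\to0$ and $S\to\Phi_\lambda$ as $t\to\infty$, the strong maximum principle gives $v<S$. Finally, \eqref{eq:growth} follows by comparing $w$ with a multiple of $e^{\kappa t}\zeta$, using \eqref{eq:strict} in the interior and \eqref{eq:harnack} at $t=A+R$.
\end{proof}

Both parts of Theorem \ref{thm:endpoint} lead to the following situation. We have finite-energy solutions $v_n$ at parameters $\lambda_n\to\lambda_*$, and times $A_n\geq A_0$. Either the domain and $A_n$ are fixed, or the domains belong to \eqref{eq:family} and $A_n\to\infty$. Moreover,
\begin{equation}\label{eq:situation}
v_n(A_n+\cdot,\cdot)\to V\quad\text{locally in }C^1,\qquad|V-\Phi|\leq\delta/2\quad\text{for }t\geq0.
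\end{equation}
Let $S_n$ be given by Lemma \ref{lem:singular} with $A=A_n$. Put $w_n=(S_n-v_n)(A_n+\cdot,\cdot)$ and $m_n=m_{w_n}$. Since $P_{S_n}(\infty)=-E_{\lambda_n}(\Phi_{\lambda_n})$ and $P_{v_n}(\infty)=0$, identity \eqref{eq:poh} gives
\begin{equation}\label{eq:difference}
P_{S_n}(\tau)-P_{v_n}(\tau)=-E_{\lambda_n}(\Phi_{\lambda_n})+\cB_{S_n}(\tau,\infty)-\cB_{v_n}(\tau,\infty)\qquad(\tau>A_n).
\end{equation}

\begin{lemma}\label{lem:limit}
In this situation, $w_n\to0$ locally uniformly. Along a subsequence, $w_n/m_n(2)$ converges to a function $w$, locally uniformly for $t\geq0$ and locally in $C^1$ for $t>0$. The limit is positive, solves $\cA w=f'(V)w$, and vanishes on the lateral boundary and at $t=0$. Moreover, $m_w(t)\geq ce^{\kappa t}$ for $t\geq2$.
\end{lemma}
\begin{proof}
For every $R\geq2$, estimate \eqref{eq:growth} holds for large $n$. Since $m_n\leq M$ and $R$ is arbitrary, $w_n\to0$ locally uniformly. By \eqref{eq:growth} with $R=2$ and by \eqref{eq:harnack}, the functions $w_n/m_n(2)$ are locally bounded for $t\geq0$. They satisfy linear equations with bounded coefficients and zero boundary values, on domains with a uniform exterior cone condition. They are therefore locally equicontinuous up to the boundary, and we can pass to the limit. Finally, \eqref{eq:growth} gives $1\leq Cm_w(R)e^{\kappa(2-R)}$ for every $R\geq2$.
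\end{proof}

\subsection{Existence at the threshold}
\begin{proof}[Proof of Theorem \ref{thm:endpoint}(i)]
Take $\lambda_n\uparrow\lambda_*$, and let $v_n\in H^1_0(\cD)$ be the solutions of Lemma \ref{lem:below}. By Lemma \ref{lem:nonvanishing}, a subsequence converges locally to a positive bounded solution $v$ at $\lambda_*$. It has index at most one, and $P_v(t)\geq0$ for large $t$. We claim that $v$ has finite energy. Suppose not. Then $\limsup_{t\to\infty}m_v(t)>0$, by \eqref{eq:norm} and \eqref{eq:harnack}.

We first show that $v\to\Phi$ as $t\to\infty$. If $\liminf_{t\to\infty}m_v(t)=0$, then $m_v$ has local minimum points $\tau_j\to\infty$ with $m_v(\tau_j)\to0$. A subsequence of $v(\tau_j+\cdot,\cdot)/m_v(\tau_j)$ converges to a positive solution of $\cA W=0$ in $\cC$ with $m_W(0)=1$ and $m_W'(0)=0$. By Lemma \ref{lem:symmetry}(iii), $W=\cosh(Nt/2)\theta_N$. Hence $P_v(\tau_j)/m_v(\tau_j)^2\to-Q(\theta_N)/2<0$, a contradiction. Thus $\liminf m_v>0$. All profiles of $v$ are stable, because $v$ has finite index. By Lemma \ref{lem:entire}(ii), they all equal $\Phi$.

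Therefore \eqref{eq:situation} holds with a fixed large $A_n=A$ and $V=v(A+\cdot,\cdot)$. Let $t_1$ be given by Lemma \ref{lem:flux}. By \eqref{eq:S}, we may increase it so that $m_{S_n}\geq c$ on $[t_1,\infty)$. Since $E_{\lambda_n}(\Phi_{\lambda_n})<0$, we obtain from \eqref{eq:difference}, Lemma \ref{lem:flux} and \eqref{eq:harnack}
\[
c\int_{t_1-A}^\infty e^{-t}m_n(t)\dt\leq P_{S_n}(t_1)-P_{v_n}(t_1)\leq Cm_n(2).
\]
By Fatou's lemma, the function $w$ of Lemma \ref{lem:limit} satisfies
\begin{equation}\label{eq:integrable}
\int_2^\infty e^{-t}m_w(t)\dt<\infty.
\end{equation}

On the other hand, $S_n\to v$ locally, so \eqref{eq:S} gives $|V-\Phi|\leq Ce^{-\kappa t}$. Since $f'$ is H\"older continuous, the equation for $w$ differs from $(-\partial_t^2+L)w=0$ by a second-order operator with exponentially decaying coefficients. Let $y(t)=\int_{\Sh}w(t,\cdot)\psi$. By \eqref{eq:harnack}, $y$ is comparable to $m_w$ for $t\geq2$, and
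\[
y''=(\mu^2+\beta(t))y,\qquad\beta\in L^1(2,\infty).
\]
Such an equation has a fundamental system asymptotic to $e^{\pm\mu t}$; see \cite[Chapter XI, Section 9]{Har}. By Lemma \ref{lem:limit}, $y$ is unbounded. Hence $y\geq ce^{\mu t}$ for large $t$. As $\mu\geq1$, this contradicts \eqref{eq:integrable}.

We have shown that \eqref{eq:problem} has a positive solution at $\lambda_*$ on every domain with $H(0)<0$. Apply this to $\Omega$ with a small closed interior ball removed. Lemmas \ref{lem:enlarge} and \ref{lem:sub} then give a positive solution on $\Omega$ at some $\lambda>\lambda_*$. Thus $\Lambda(\Omega)>\lambda_*$, and Theorem \ref{thm:main} completes the proof.
\end{proof}

\subsection{Nonexistence at the threshold}
\begin{proof}[Proof of Theorem \ref{thm:endpoint}(ii)]
We show that $\Omega_\eps$ has the stated property for small $\eps$. If not, there are $\eps_n\to0$ and positive finite-energy solutions $v_n$ on the images of $\Omega_{\eps_n}$, at parameters $\lambda_n\geq\lambda_*$. By \eqref{eq:cone} and Lemma \ref{lem:GN}, $\lambda_n\to\lambda_*$.

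A subsequence converges locally to a bounded solution $v$ on the image $\cD_0$ of $\Omega_0$. For $\Omega_{\eps_n}$ we have $|\nu_t|\leq C\eps_ne^{-t}$ when $t\geq t_0$, with $t_0$ large and independent of $n$. Hence \eqref{eq:poh} gives $P_v(t_0)=0$. Integrating the divergence of \eqref{eq:field} over $\cD_0\cap\{t<t_0\}$, we find
\[
\int_{\partial\cD_0\cap\{t<t_0\}}\nu_t|\nabla v|^2=0.
\]
By convexity $\nu_t\leq0$, with strict inequality near a point of $\partial\Omega_0$ farthest from the origin. The Hopf lemma gives $v=0$.

The first time $\tau_n$ at which $\max v_n(\tau_n,\cdot)=\eta$ therefore tends to infinity. A profile $V$ along $\tau_n$ is positive and satisfies $V\leq\eta$ for $t\leq0$. Its own profiles along sequences tending to $-\infty$ vanish by \eqref{eq:norm}, so $V\to0$ as $t\to-\infty$. By Lemma \ref{lem:entire}(i), $V_t>0$ and $V\to\Phi$ as $t\to+\infty$. Let $A_n$ be $\tau_n$ plus a large constant, and translate $V$ accordingly. Then \eqref{eq:situation} holds.

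Fix $\mu'\in(\mu,1)$. We claim that, for large $n$,
\begin{equation}\label{eq:slow}
m_n(t)\leq Ce^{\mu't}m_n(2)\qquad(t\geq2).
\end{equation}
There are $R\geq2$ and $\delta'\in(0,M)$ such that $m_n'(t)\leq\mu'm_n(t)$ whenever $n,t\geq R$ and $m_n(t)\leq\delta'$. Otherwise this inequality fails, along a subsequence, at times $t_n\to\infty$ with $m_n(t_n)\to0$. By \eqref{eq:S} and \eqref{eq:harnack}, both $S_n$ and $v_n$ then have the profile $\Phi$ along $A_n+t_n$. By Lemma \ref{lem:symmetry}(iii), a subsequence of $w_n(t_n+\cdot,\cdot)/m_n(t_n)$ converges locally in $C^1$ to $(\alpha e^{\mu t}+\beta e^{-\mu t})\psi$ with $\alpha,\beta\geq0$. The logarithmic derivative of this function in $t$ is at most $\mu$, a contradiction. Hence $e^{-\mu't}\min\{m_n(t),\delta'\}$ is nonincreasing on $[R,\infty)$. Since $m_n\leq(M/\delta')\min\{m_n,\delta'\}$, this fact and \eqref{eq:harnack} on $[2,R]$ prove \eqref{eq:slow}.

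Now $E_{\lambda_n}(\Phi_{\lambda_n})\geq0$ by \eqref{eq:sign}. From \eqref{eq:difference}, \eqref{eq:harnack} and \eqref{eq:slow}, we obtain
\[
P_{S_n}(A_n+2)-P_{v_n}(A_n+2)\leq Ce^{-A_n}\int_2^\infty e^{-t}m_n(t)\dt=o(m_n(2)).
\]
Divide by $m_n(2)$ and let $n\to\infty$. With $w$ as in Lemma \ref{lem:limit}, we have at $t=2$
\[
0\geq\int_{\Sh}\big(V_tw_t-\nabla_\theta V\cdot\nabla_\theta w-a^2Vw+f(V)w\big)=\int_{\Sh}(V_tw_t-V_{tt}w).
\]
Both $V_t$ and $w$ solve the linearized equation in $\cC\cap\{t>0\}$ and vanish on $\partial\cC$. By odd reflection, $w$ is $C^1$ up to $t=0$. Green's formula shows that the last integral is independent of $t\geq0$. At $t=0$ it equals $\int_{\Sh}V_tw_t$, which is positive by the Hopf lemma. This is a contradiction.

Thus, for small $\eps$, there is no positive solution on $\Omega_\eps$ for any $\lambda\geq\lambda_*$. Existence for $\lambda<\lambda_*$ is Theorem \ref{thm:main}(i).
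\end{proof}

\subsection{High dimensions}
\begin{proof}[Proof of Theorem \ref{thm:endpoint}(iii)]
In this proof $\lambda=\lambda_*$, $N$ is large, and constants depend only on $s_1,s_2$. Put $b_i=2-s_i$, so that $p-2=b_1/a$ and $q-2=b_2/a$. On $(0,M]$, let $\rho(s)=f(s)/s$ and $k(s)=s\rho'(s)$. Let $G=\rho(\bar s)$ be the maximum of $\rho$. Then
\[
\rho(\bar se^{az})=G\,\Gamma(z),\qquad k(\bar se^{az})=\frac Ga\,\Gamma'(z),\qquad\Gamma(z)=\frac{b_1e^{b_2z}-b_2e^{b_1z}}{b_1-b_2},
\]
and $M=\bar se^{az_0}$, where $z_0>0$ is the zero of $\Gamma$. The function $\Gamma$ does not depend on $N$. On $(-\infty,z_0]$ it satisfies $0\leq1-\Gamma(z)\leq Cz^2$ and $\Gamma'^2\leq C(1-\Gamma)$.

We first estimate $G$. For $0<s\leq M$,
\[
2F(s)=2s^2\int_0^1\rho(\sigma s)\,\sigma\,\mathrm d\sigma\geq Gs^2\Big(1-Ca^{-2}\big(1+\log^2(s/\bar s)\big)\Big).
\]
Take $\phi=\bar s\sqrt N\,\theta_N$, which is at most $M$ for large $N$. On $\Sh$, the mean of $N\theta_N^2$ is $1$, and the mean of $N^2\theta_N^4$ is at most $3$. Also $\sigma^2\log^2\sigma\leq1+\sigma^4$ for $\sigma>0$. Hence $E(\phi)\geq0$ gives $N^2/4\geq G(1-Ca^{-2})$. Together with the equation for $\Phi$, this yields
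\begin{equation}\label{eq:G}
\frac{N^2}4\leq\frac{Q(\Phi)}{\int\Phi^2}=\frac{\int\rho(\Phi)\Phi^2}{\int\Phi^2}\leq G\leq\frac{N^2}4+C.
\end{equation}
It follows that $k^2\leq C(G-\rho)$, and hence $f'=\rho+k\leq G+C$ on $(0,M]$. Since $L\Phi=-k(\Phi)\Phi$, estimate \eqref{eq:G} also gives $\int(L\Phi)^2\leq C\int\Phi^2$.

The second eigenvalue of $-\Delta_\theta+a^2$ on $\Sh$ is $(N+2)^2/4$. Thus the second eigenvalue of $L$ is at least $N-C$. Expanding $\Phi$ in eigenfunctions of $L$ and using the bound on $L\Phi$, we obtain
\[
\mu^2=\frac{\int\Phi L\Phi}{\int\Phi^2}+O(N^{-1}).
\]
Finally, the identities $E(\Phi)=0$ and $E'(\Phi)\Phi=0$ give
\[
\int\Phi^q=\frac{q(p-2)}{2(p-q)}Q(\Phi),\qquad\lambda_*\int\Phi^p=\frac{p(q-2)}{2(p-q)}Q(\Phi).
\]
Therefore
\[
\int\Phi L\Phi=(p-2)\lambda_*\int\Phi^p-(q-2)\int\Phi^q=\frac{b_1b_2}{2a^2}Q(\Phi).
\]
By \eqref{eq:G}, $\mu^2=b_1b_2/2+O(N^{-1})$. For $s_1=0$ the limit is $2-s_2$, which is larger than one for $s_2<1$ and smaller than one for $s_2>1$.
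\end{proof}

\end{document}
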